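\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Ber}{\mathrm{Bernoulli}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Uniformity Testing for the Hard-Core Model:\\ A Phase Transition in Sample Complexity}
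\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a known graph with $n$ vertices and maximum degree at most $\Delta$, and let
$D_w(I)\propto\prod_{v\in I}w_v$ be a distribution over its independent sets with unknown
fugacities $w$. We ask how many samples it takes to decide whether $D_w$ is the model with a
prescribed fugacity $\lambda$ or is $\varepsilon$-far from it in total variation. The case
$\lambda=1$ is uniformity testing.

With no limit on running time, the answer is $\Theta(\sqrt n/\varepsilon^2)$ for every fixed
$\Delta$ and $\lambda$. For polynomial-time testers, the answer jumps at the tree uniqueness
threshold $\lambda_c(\Delta)$. It is $\Theta(\sqrt n/\varepsilon^2)$ for
$\lambda\le\lambda_c(\Delta)$. For $\lambda>\lambda_c(\Delta)$ and constant $\varepsilon$,
$O(n^{3/2})$ samples suffice, and the exponent $3/2$ is optimal if one-way functions exist. In
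particular, the exponent for efficient uniformity testing is $1/2$ up to degree five and $3/2$
from degree six on. The gap disappears if the reference model is given by samples: we test
closeness of two unknown models with $O(\sqrt n/\varepsilon^2)$ samples, in linear time, at every
fixed fugacity.
\end{abstract}

\tableofcontents

\section{Introduction}

For several families of high-dimensional distributions, testing identity to a known member costs
about the square root of the number of parameters, while learning costs about the number of
parameters. Product distributions are the basic example~\cite{CDKS20,DP17}. Much work has gone
into finding how far such savings extend to graphical models~\cite{CDKS20,DDK18,BBCSV20}.

Yang and Yoshida~\cite{YY26} recently raised this question for distributions whose support is
defined by hard constraints. They showed that uniformity of a monomer-dimer model on a
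bounded-degree graph with $m$ edges can be tested efficiently with
$\widetilde O(\sqrt m/\varepsilon^2)$ samples. Their proof rests on approximate tensorization of
entropy and a Poincar\'e inequality, both of which express rapid mixing. Matchings have these
properties because they have no phase transition~\cite{HL72,CLV23}. Many constrained systems do
have one, and for them it is natural to ask whether rapid mixing is needed for testing, or only
for the known proofs.

We answer this question for the \emph{hard-core model}. Given a graph $G=(V,E)$ with $n$ vertices
and fugacities $w\in\R_{>0}^V$, the model assigns to each independent set $I$ the probability
\[
D_w(I)\propto\prod_{v\in I}w_v .
\]
We write $D_\lambda$ when all fugacities equal $\lambda$, so that $D_1$ is the uniform
distribution. The monomer-dimer model is the special case of line graphs. On graphs of maximum
degree at most $\Delta\ge3$, the model changes character at the uniqueness threshold of the
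$\Delta$-regular tree,
\[
\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^{\Delta}} .
\]
Up to this point $D_\lambda$ can be sampled in polynomial time~\cite{Weitz06,CCYZ25}. Beyond it,
long-range order appears and approximate counting is NP-hard~\cite{Sly10,SS14,GSV16}.

\begin{framed}
\noindent Fix $\Delta$ and $\lambda$. A tester receives $G$ and independent samples from $D_w$,
where $w$ is unknown. With probability at least $2/3$, it must accept if $D_w=D_\lambda$ and
reject if $\TV(D_w,D_\lambda)\ge\varepsilon$. How many samples does it need, and does the answer
change at $\lambda_c(\Delta)$?
\end{framed}

Beyond the threshold, local and global distances come apart. Changing each fugacity by about
$(\log n)/n$ can move almost all of the mass from one phase to another. The new model is then
nearly singular to the old one, although their single-vertex conditional distributions are
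nearly identical.

\subsection{Our results}

Our main theorem says that the threshold has no effect on the statistical problem, but changes
the number of samples an efficient tester needs by a factor of $n^{1-o(1)}$. Throughout, one-way
functions are required to be secure against polynomial-size circuits.

\begin{theorem}[Phase transition]\label{thm:main}
Fix $\Delta\ge3$ and a rational $\lambda>0$, and consider testing identity to $D_\lambda$ on
$n$-vertex graphs of maximum degree at most $\Delta$.
\begin{enumerate}[label=(\roman*)]
\item The sample complexity is $\Theta(\sqrt n/\varepsilon^2)$ for all
$0<\varepsilon\le\varepsilon_0(\lambda)$.
\item If $\lambda\le\lambda_c(\Delta)$, this bound is attained in polynomial time.
\item If $\lambda>\lambda_c(\Delta)$, there is a polynomial-time tester using
$O(n^{3/2}+n/\varepsilon^2)$ samples. If one-way functions exist, then for no fixed $\eta>0$ and
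$\varepsilon\in(0,1)$ is there a polynomial-time tester using $O(n^{3/2-\eta})$ samples.
\end{enumerate}
\end{theorem}

Since $\lambda_c(6)<1<\lambda_c(5)$, the exponent for efficient \emph{uniformity} testing is
$1/2$ for $\Delta\le5$ and $3/2$ for $\Delta\ge6$. In the second case an efficient tester needs
more samples than an inefficient learner, for which $O(n/\varepsilon^2)$ suffice by the
VC-dimension argument of~\cite[Appendix~A]{YY26}.

The upper bounds come from two testers. Call $w$ \emph{$\Lambda$-bounded} if
$1/\Lambda\le w_v\le\Lambda$ for all $v$. The first tester compares two unknown models and
assumes nothing about mixing.

\begin{theorem}[Closeness testing at every fugacity]\label{thm:closeness}
Fix $\Delta,\Lambda\ge1$. There is a tester that receives a graph of maximum degree at most
$\Delta$, a parameter $0<\varepsilon\le1$, and $O(\sqrt n/\varepsilon^2)$ samples from each of
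$D_w$ and $D_{w'}$. With probability at least $4/5$, it accepts if $w=w'$ is $\Lambda$-bounded and
rejects if $\TV(D_w,D_{w'})\ge\varepsilon$. It uses $O(n)$ arithmetic operations per sample.
\end{theorem}

On line graphs this also extends the tester of~\cite{YY26} to closeness and reduces its degree
dependence from $\Delta^{O(\Delta^5)}$ to $O(\Delta^3)$; see Remark~\ref{rem:matchings}. The second
tester needs only the parameters of the reference model.

\begin{theorem}[Identity testing without a sampler]\label{thm:efficient}
Fix $\Delta,\Lambda\ge1$. Given a graph of maximum degree at most $\Delta$ and a
$\Lambda$-bounded vector $w^\circ$, one can distinguish $D_w=D_{w^\circ}$ from
$\TV(D_w,D_{w^\circ})\ge\varepsilon$ in polynomial time with $O(n^{3/2}+n/\varepsilon^2)$ samples
from $D_w$.
\end{theorem}

The lower bound holds even when the two hypotheses are almost singular. A weaker version follows
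from a worst-case assumption.

\begin{theorem}[Lower bound beyond uniqueness]\label{thm:lower}
Fix $\Delta\ge3$, $\lambda>\lambda_c(\Delta)$ and $\eta>0$. Suppose that a polynomial-time tester
distinguishes $D_w=D_\lambda$ from $\TV(D_w,D_\lambda)\ge1-1/n$ on all graphs of maximum degree at
most $\Delta$.
\begin{enumerate}[label=(\roman*)]
\item If it uses $O(n^{3/2-\eta})$ samples, then one-way functions do not exist.
\item If it uses $O(n^{1-\eta})$ samples, then $\mathsf{NP}\subseteq\mathsf{P}/\mathrm{poly}$.
\end{enumerate}
\end{theorem}

Some complexity assumption is unavoidable. If $\mathsf{NP}\subseteq\mathsf{BPP}$, then
$D_\lambda$ can be sampled efficiently~\cite{JVV86}, and Theorem~\ref{thm:closeness} applies. The
two bounds in Theorem~\ref{thm:main}(iii) match up to $n^{o(1)}$ for $\varepsilon\ge n^{-1/4}$. We
do not know whether the term $n/\varepsilon^2$ is necessary for smaller $\varepsilon$.

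\subsection{Technical overview}

Let $X\in\{0,1\}^V$ be the indicator vector of a sample. Two models differ in their parameters and
in their means:
\[
\theta=\log w'-\log w,\qquad \nu=\E_{D_{w'}}X-\E_{D_w}X .
\]

\paragraph{Upper bound: pairing a local estimate with a global one.}
A vertex with no occupied neighbor is occupied with probability $w_v/(1+w_v)$, and these coin
flips are independent within a color class. Hence $O(s)$ samples give an estimate $\widehat\theta$
whose noise has variance $O(1/s)$ in every direction, in any phase. The empirical mean difference
$\widehat\nu$ has no such guarantee, since its noise may lie along a single direction. Its total
variance, however, is always $O(n/s)$.

Neither $\norm{\theta}_2$ nor $\norm{\nu}_2$ need be detectably large. Their inner product
$\ip{\theta}{\nu}$ is the symmetrized Kullback--Leibler divergence, which is at least
$\varepsilon^2$. We therefore use the statistic $\ip{\widehat\theta}{\widehat\nu}$, computed from
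independent samples. Its null variance is the directional variance of the first factor times the
total variance of the second, namely $O(n/s^2)$. So $s\asymp\sqrt n/\varepsilon^2$ suffices. The
proof treats this statistic as a likelihood-ratio test with a noisy parameter.

\paragraph{Upper bound: why the exponent becomes $3/2$.}
Computing $\widehat\nu$ requires the means of the reference model, which may be intractable. With
$\widehat\theta$ alone we can detect $\norm{\theta}_2^2\gtrsim\sqrt n/s$. Once
$\norm{\theta}_2^2<1/n$, the likelihood ratio is bounded, so no important phase can be missing from
the samples. These two scales meet at $s\asymp n^{3/2}$.

\paragraph{Lower bound: a hidden phase in a pseudorandom direction.}
We build a graph with a default phase that is easy to sample. The graph also encodes a
cryptographic commitment. If the commitment can be opened to a seed $u$, there is a second phase,
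in which a large set of vertices displays a pseudorandom string $r$ generated from $u$. We arrange
for this hidden phase to dominate $D_\lambda$. Perturbing the fugacities by about $(\log n)/n$ in
the direction $-r$ suppresses it. The tester then sees only the default phase, and it must reject.

If the commitment has no opening and $r$ is truly random, the default phase is all of
$D_\lambda$. The same perturbation is now statistically invisible with $n^{3/2-\eta}$ samples, and
the tester must accept. So the tester distinguishes pseudorandom strings from random ones.

To obtain the exponent $3/2$, the encoding must have nearly linear size. This limits us to small
phase gadgets, whose errors accumulate to an exponential factor that we cannot compute. We handle
the errors in three ways. A quasi-linear PCP of proximity makes every false encoding cost more
than the errors can repay. The unknown weight of the hidden phase is tuned one leaf at a time, and
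the reduction tries every setting. Finally, the default phase is sampled with its errors
included, by a rapidly mixing chain on the gadget terminals.

\subsection{Related work}

\paragraph{Testing structured distributions.}
Identity testing for product distributions and Bayesian networks was studied
in~\cite{CDKS20,DP17}. Daskalakis, Dikkala, and Kamath~\cite{DDK18} gave polynomial sample bounds
for Ising models. Their analysis starts from the expression of the symmetrized divergence as
$\ip{\theta}{\nu}$, which also motivates our statistic. We take from~\cite{YY26} the use of
conditional coin flips, a preliminary screening step, and inner products of independent estimates.
The last step of our second tester is in the spirit of the estimator of Feng, Liu, and
Yang~\cite{FLY25} for the distance between spin systems with nearby parameters.

\paragraph{Hardness of testing spin systems.}
Bez\'akov\'a, Blanca, Chen, \v{S}tefankovi\v{c}, and Vigoda~\cite{BBCSV20} proved that identity
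testing for antiferromagnetic Ising models is hard when the degree times the interaction strength
is $\omega(\log n)$; see also~\cite{BCSV21}. Our reduction follows their plan of hiding a dominant
phase in the reference model while simulating samples from an easy phase. With bounded degree and
fixed interactions, polynomially many samples suffice for efficient testing, so hardness can only
show up in the exponent.

The closest earlier result is that of Blanca, Chen, \v{S}tefankovi\v{c}, and
Vigoda~\cite{BCSV22}. They used Sly's gadgets to find a computational transition at the uniqueness
threshold for antiferromagnetic Ising models of large constant degree. In their problem the unknown
distribution is arbitrary and the tester has a conditional sampling oracle. In ours the unknown
distribution lies in the same family as the reference, and the tester has only independent samples.

\paragraph{Computational sample complexity.}
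Gaps between the sample complexities of efficient and inefficient learners were derived from
one-way functions in~\cite{DGR99}, and more recently from NP-hardness in~\cite{BKST25}. Risteski
and Vuong~\cite{RV26} embed signature schemes in Ising models, with polynomial overhead, to show
that learning to sample is hard beyond the spectral threshold. We know of no earlier result that
determines the sample exponent of efficient testing on both sides of a uniqueness threshold.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we import.
Section~\ref{sec:upper} proves Theorems~\ref{thm:closeness} and~\ref{thm:efficient}.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and then deduces Theorem~\ref{thm:main}.
Appendix~\ref{sec:stat} contains the standard $\Omega(\sqrt n/\varepsilon^2)$ lower bound.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

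For an independent set $I$, let $X_v(I)=\one\{v\in I\}$. Let $A_v(I)=1$ if $I$ contains no
neighbor of $v$, in which case we call $v$ \emph{available}, and let $A_v(I)=0$ otherwise. Put
$p_v=w_v/(1+w_v)$. Logarithms are natural and act on vectors coordinatewise. For
$\theta=\log w'-\log w$,
\begin{equation}\label{eq:tilt}
D_{w'}(I)\propto D_w(I)\,e^{\ip{\theta}{X(I)}} .
\end{equation}

We use two consequences of the Cauchy--Schwarz inequality. For distributions $P,Q$ and a function
$\phi$ with values in $[0,1]$,
\begin{equation}\label{eq:cs}
\Bigl(\sum_x\sqrt{P(x)Q(x)}\Bigr)^2\le1-\TV(P,Q)^2,
\qquad
\E_Q\phi\le\sqrt{\bigl(1+\chi^2(Q\,\|\,P)\bigr)\,\E_P\phi}.
\end{equation}
If $Q_r$ has density $L_r$ with respect to $P$, and $r,r'$ are independent and identically
distributed, then
\begin{equation}\label{eq:mixture}
1+\chi^2\bigl(\E_rQ_r^{\otimes k}\,\big\|\,P^{\otimes k}\bigr)
=\E_{r,r'}\bigl(\E_P[L_rL_{r'}]\bigr)^k .
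\end{equation}

\subsection{Conditioning outside a color class}

\begin{lemma}[Independent coins]\label{lem:coins}
Let $W\subseteq V$ span no edge, and let $I\sim D_w$. The set $I\setminus W$ determines which
vertices of $W$ are available. Given $I\setminus W$, the variables $X_v$ at these vertices are
independent with laws $\Ber(p_v)$. Moreover, if $w$ is $\Lambda$-bounded and the degrees are at
most $\Delta$, then $D_w(A_v=1)\ge(1+\Lambda)^{-\Delta}$ for every $v$.
\end{lemma}

\begin{proof}
The possible values of $I\cap W$ are exactly the subsets of the available vertices of $W$, and
their weights factorize. For the last claim, map each independent set to the one obtained by
deleting the neighbors of $v$. The image has $A_v=1$, and the preimages of a set $I'$ have total
weight at most $(1+\Lambda)^\Delta$ times that of $I'$.
\end{proof}

\subsection{Imported tools}

\begin{proposition}[Sampling up to the threshold~\cite{Weitz06,CCYZ25}]\label{prop:sampler}
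Fix $\Delta\ge3$ and a rational $0<\lambda\le\lambda_c(\Delta)$. On graphs of maximum degree at
most $\Delta$, one can sample from $D_\lambda$ with total variation error $\delta$ in time
polynomial in $n$ and $1/\delta$.
\end{proposition}

The next statement is Sly's gadget theorem~\cite[Theorem~2.1]{Sly10}, extended to the whole
non-uniqueness region in~\cite{GGSVY14,GSV16}. We use the formulation of Cai et
al.~\cite[Section~3]{CGGGJSV16}.

\begin{proposition}[Phase gadgets]\label{prop:gadget}
Fix $\Delta\ge3$ and $\lambda>\lambda_c(\Delta)$. There are constants $0<q^-<q^+<1$ such that the
following exist for all $t\ge1$ and $0<\delta\le1/2$:
\begin{itemize}
\item a graph $F$ of maximum degree at most $\Delta$ with $(t/\delta)^{O(1)}$ vertices;
\item disjoint sets $T^0,T^1$ of $t$ \emph{terminals} each, all of degree at most $\Delta-1$;
\item a map $Y$ from independent sets of $F$ to $\{0,1\}$, called the \emph{phase}.
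\end{itemize}
Under $D_\lambda$ on $F$, each phase has probability at least $(t/\delta)^{-O(1)}$. Given $Y=y$,
the occupation pattern $\tau$ of the terminals has probability $\psi_y(\tau)\Pi_y(\tau)$ with
$|\psi_y(\tau)-1|\le\delta$. Here $\Pi_y$ is the product measure that occupies each terminal of
$T^y$ with probability $q^+$ and each terminal of $T^{1-y}$ with probability $q^-$.
\end{proposition}

We also need Dinur's quasi-linear assignment tester~\cite[Section~9]{Dinur07}, which builds
on~\cite{BS08}; see also~\cite{GM07}. The size of a circuit includes its inputs.

\begin{proposition}[PCPs of proximity]\label{prop:pcp}
There are constants $\Sigma$ and $\zeta>0$ and a polynomial-time algorithm that maps a Boolean
circuit $C$ of size $S$ to a system of at most $S\log^{O(1)}S$ constraints on two variables each.
The variables are the inputs of $C$ together with auxiliary variables, and each ranges over at
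most $\Sigma$ symbols. Every input accepted by $C$ extends to an assignment satisfying all
constraints. If an assignment violates less than a $\zeta$ fraction of the constraints, then its
restriction to the inputs is within relative Hamming distance $1/20$ of an input accepted by $C$.
\end{proposition}

An \emph{expander} will mean a loopless multigraph in which every set containing at most half of
the vertices has at least as many outgoing edges as elements. For an absolute constant $d$,
expanders of every order and of maximum degree at most $d$ can be constructed in polynomial time;
see~\cite[Section~2]{Dinur07}.

\begin{proposition}[Pseudorandom generators~\cite{HILL99,Gol01}]\label{prop:prg}
If one-way functions exist, there is a constant $c_0$ such that, for every integer $b\ge2$, some
generator from $\ell$ bits to $M=\ell^b$ bits is computable by circuits of size $O(M\ell^{c_0})$
and has output indistinguishable from uniform by polynomial-size circuits.
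\end{proposition}

The size bound comes from iterating a generator that stretches its seed by one bit.

\section{Upper Bound}\label{sec:upper}

Constants in this section depend only on $\Delta$ and $\Lambda$. Put $a=(1+\Lambda)^{-\Delta}$ and
$b=1/(1+\Lambda)$, and fix a greedy coloring of $G$ with at most $\Delta+1$ colors.

\subsection{Estimating the log-fugacities}

An empirical log-odds has bias of order $1/s$. We replace logarithms by harmonic numbers, a
familiar correction in entropy estimation~\cite{Gra03}, which makes the bias exponentially small.
Let $h_j=1+\frac12+\dots+\frac1j$ and $h_0=0$.

\begin{lemma}\label{lem:harmonic}
Let $B\sim\Bin(s,p)$ and $c=\min\{p,1-p\}>0$. Then
\[
\Bigl|\E[h_B-h_{s-B}]-\log\frac p{1-p}\Bigr|\le\frac{e^{-cs}}{c},
\qquad
\Var(h_B-h_{s-B})\le\frac4{sp(1-p)} .
\]
\end{lemma}

\begin{proof}
Using $h_B=\int_0^1\frac{1-x^B}{1-x}\,dx$ and substituting $y=1-p+px$, we get
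\[
\E h_B=\int_{1-p}^1\frac{1-y^s}{1-y}\,dy=\sum_{j=1}^s\frac{1-(1-p)^j}{j}.
\]
Hence $\E[h_B-h_{s-B}]=\sum_{j\le s}(p^j-(1-p)^j)/j$. The infinite series sums to
$\log(p/(1-p))$, and its tail is at most $\sum_{j>s}(1-c)^j$ in absolute value.

Changing one of the $s$ coins changes $h_B-h_{s-B}$ by $\frac1{B'+1}+\frac1{s-B'}$, where
$B'\sim\Bin(s-1,p)$ counts the other coins. We have
\[
\E\frac1{(B'+1)^2}\le\E\frac2{(B'+1)(B'+2)}\le\frac2{s^2p^2},
\]
and symmetrically for $s-B'$. The Efron--Stein inequality bounds the variance by
$sp(1-p)\cdot4s^{-2}(p^{-2}+(1-p)^{-2})\le4/(sp(1-p))$.
\end{proof}

The procedure $\textsc{Estimate}(s)$ draws $\lceil2s/a\rceil$ fresh samples for each color. For a
vertex $v$ of that color, it takes the first $s$ of these samples in which $v$ is available, and
lets $B_v$ be the number in which $v$ is occupied. It \emph{fails} if some vertex is available
fewer than $s$ times, or if some $B_v/s$ lies outside $[3b/4,1-3b/4]$. Otherwise it outputs the
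vector $(h_{B_v}-h_{s-B_v})_{v\in V}$.

Call $w$ \emph{moderate} if $b/2\le p_v\le1-b/2$ for all $v$. Every $\Lambda$-bounded vector is
moderate, since it has $b\le p_v\le1-b$.

\begin{proposition}[Isotropic estimation error]\label{prop:estimate}
There is a constant $C$ such that the following hold for $s\ge C\log(2n)$.
\begin{enumerate}[label=(\alph*)]
\item If $w$ is $\Lambda$-bounded, $\textsc{Estimate}(s)$ fails with probability at most $1/100$.
\item If $w$ is not moderate, it fails with probability at least $99/100$.
\item If $w$ is moderate, there is a random vector $\xi$, defined using the samples and auxiliary
randomness, such that the output equals $\log w+\xi$ whenever the procedure does not fail, and
\[
\E\ip{\xi}{y}^2\le\frac{17}{bs}\norm{y}_2^2\qquad\text{for all }y\in\R^V .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For the analysis, if $v$ is available fewer than $s$ times, append fresh $\Ber(p_v)$ coins to its
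list of observations until there are $s$. Let $B_v^*$ be the sum of the first $s$ entries.
Condition on the samples for one color outside that color class. By Lemma~\ref{lem:coins}, the
variables $B_v^*$ in the class are independent with laws $\Bin(s,p_v)$, which do not depend on the
conditioning. Different colors use different samples, so all the $B_v^*$ are independent. When the
procedure does not fail, $B_v=B_v^*$ for all $v$.

Hoeffding's inequality gives $\Pbb(|B_v^*/s-p_v|>b/4)\le2e^{-b^2s/8}$, which proves (b). If $w$ is
$\Lambda$-bounded, Lemma~\ref{lem:coins} and a Chernoff bound show that $v$ is available fewer than
$s$ times with probability at most $e^{-s/4}$. A union bound proves (a).

For (c), let $\xi_v=h_{B_v^*}-h_{s-B_v^*}-\log w_v$. By Lemma~\ref{lem:harmonic}, these independent
variables have variance at most $16/(bs)$. They also satisfy
$\norm{\E\xi}_2^2\le n(2/b)^2e^{-bs}\le1/(bs)$ when $C$ is large.
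\end{proof}

\subsection{The closeness tester}

\begin{proof}[Proof of Theorem~\ref{thm:closeness}]
Let $s=\lceil C\sqrt n/\varepsilon^2\rceil$ for a large constant $C$. This is large enough for
Proposition~\ref{prop:estimate}.

\medskip\noindent\emph{Step 1: local estimate.}
Run $\textsc{Estimate}(s)$ on both distributions, and reject if either run fails. Let
$\widehat\theta$ be the output for $D_{w'}$ minus the output for $D_w$.

\medskip\noindent\emph{Step 2: global estimate.}
Draw fresh samples $I_1,\dots,I_s\sim D_w$ and $I_1',\dots,I_s'\sim D_{w'}$, and put
$\widehat\nu=\frac1s\sum_i(X(I_i')-X(I_i))$. Reject if $\norm{\widehat\nu}_2^2>10n/s$.

\medskip\noindent\emph{Step 3: inner product.}
Reject if $\ip{\widehat\theta}{\widehat\nu}>\varepsilon^2/2$, and accept otherwise.

\medskip
The sample and operation counts are as claimed. If $w$ or $w'$ is not moderate, Step~1 rejects
with probability at least $99/100$, so assume both are moderate. Let $\theta=\log w'-\log w$. If
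Step~1 passes, then $\widehat\theta=\theta+\xi'-\xi$, where $\xi,\xi'$ come from
Proposition~\ref{prop:estimate} and are independent of $\widehat\nu$. Let $\mathcal E$ be the event
that $\norm{\widehat\nu}_2^2\le10n/s$ and $|\ip{\xi'-\xi}{\widehat\nu}|\ge\varepsilon^2/2$.
Conditioning on $\widehat\nu$ and applying Markov's inequality gives
\[
\Pbb(\mathcal E)\le\frac4{\varepsilon^4}\cdot\frac{68}{bs}\cdot\frac{10n}s\le\frac1{20}.
\]

Suppose $w=w'$ is $\Lambda$-bounded. Step~1 rejects with probability at most $2/100$. Since
$\E\norm{\widehat\nu}_2^2\le n/(2s)$, Step~2 rejects with probability at most $1/20$. Step~3
rejects only on $\mathcal E$.

Suppose $\TV(D_w,D_{w'})\ge\varepsilon$. The tester accepts only if $\mathcal E$ occurs or
$\ip{\theta}{\widehat\nu}\le\varepsilon^2$. By~\eqref{eq:tilt},
\[
s\ip{\theta}{\widehat\nu}
=\sum_{i=1}^s\log\frac{D_{w'}(I_i')}{D_w(I_i')}-\sum_{i=1}^s\log\frac{D_{w'}(I_i)}{D_w(I_i)},
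\]
because the normalizing constants cancel. Therefore, by~\eqref{eq:cs},
\[
\E e^{-s\ip{\theta}{\widehat\nu}/2}=\Bigl(\sum_I\sqrt{D_w(I)D_{w'}(I)}\Bigr)^{2s}\le e^{-s\varepsilon^2}.
\]
Markov's inequality gives
$\Pbb(\ip{\theta}{\widehat\nu}\le\varepsilon^2)\le e^{-s\varepsilon^2/2}\le1/20$. In both cases
the error probability is less than $1/5$.
\end{proof}

\begin{remark}[Matchings]\label{rem:matchings}
The graph enters the sample bound only through the number of colors and the availability bound
$a$. The line graph of a graph with $m$ edges and maximum degree $\Delta$ can be colored with
$2\Delta-1$ colors. The deletion map of Lemma~\ref{lem:coins} removes at most one edge at each
endpoint, so we may take $a=(1+\Lambda\Delta)^{-2}$. Closeness of monomer-dimer models can
therefore be tested with $O_\Lambda(\Delta^3\sqrt m/\varepsilon^2)$ samples. The sampler
of~\cite{JS89} turns this into a uniformity tester whose running time is polynomial for all
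$\Delta$.
\end{remark}

\subsection{Testing without samples from the reference}

\begin{proof}[Proof of Theorem~\ref{thm:efficient}]
Choose $s=O(n^{3/2}+n/\varepsilon^2)$ large enough for Proposition~\ref{prop:estimate} and so that
\[
\tau:=\frac{17}{bs}\le10^{-6}\min\{n^{-3/2},\varepsilon^2/n\}.
\]

\medskip\noindent\emph{Step 1: local estimates.}
Run $\textsc{Estimate}(s)$ twice, and reject if either run fails. Subtract $\log w^\circ$ from the
two outputs to obtain $\widehat\theta$ and $\widehat\theta'$.

\medskip\noindent\emph{Step 2: ruling out unseen phases.}
Reject if $\ip{\widehat\theta}{\widehat\theta'}>1/(2n)$.

\medskip\noindent\emph{Step 3: fluctuations of the likelihood ratio.}
Draw $s$ fresh pairs $I_i,I_i'\sim D_w$. Reject if
$T:=\frac1s\sum_i|\ip{\widehat\theta}{X(I_i)-X(I_i')}|$ exceeds $\varepsilon/4$, and accept
otherwise.

\medskip
As before, we may assume that $w$ is moderate. Write $\widehat\theta=\theta+\xi$ and
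$\widehat\theta'=\theta+\xi'$, where $\theta=\log w-\log w^\circ$ and $\xi,\xi'$ are independent.
Put $u=\max\{\norm{\theta}_2^2,1/n\}$ and $Z=\ip{\theta+\xi}{\theta+\xi'}-\norm{\theta}_2^2$. Then
\[
\E Z^2\le3\bigl(2\tau\norm{\theta}_2^2+n\tau^2\bigr)\le9\cdot10^{-6}u^2,
\]
so $|Z|<u/2$ with probability at least $99/100$. On this event, Step~2 passes if $\theta=0$ and
rejects if $\norm{\theta}_2^2\ge1/n$.

Let $T_0$ be defined like $T$, with $\theta$ in place of $\widehat\theta$. Then
$\E|T-T_0|\le\sqrt{\tau n}\le10^{-3}\varepsilon$, so $|T-T_0|<\varepsilon/4$ with probability at
least $99/100$. If $\theta=0$, then $T_0=0$, and the tester accepts with probability at least
$96/100$.

It remains to consider $\norm{\theta}_2^2<1/n$ and $\TV(D_w,D_{w^\circ})\ge\varepsilon$. Now
$\norm{\theta}_1<1$, so $f=\ip{\theta}{X}-\min_I\ip{\theta}{X(I)}$ takes values in $[0,1]$. With
expectations under $D_w$, equation~\eqref{eq:tilt} and Jensen's inequality give
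\[
\varepsilon\le\frac{\E|e^{-f}-\E e^{-f}|}{2\,\E e^{-f}}\le\frac e2\,\E|f(I_1)-f(I_1')| .
\]
Thus $T_0$ is an average of $s$ independent variables in $[0,1]$ with mean at least
$0.7\varepsilon$. By Hoeffding's inequality, $T_0>\varepsilon/2$ with probability at least
$99/100$. The tester therefore rejects with probability at least $98/100$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

\subsection{Proof setup}

Fix $\Delta\ge3$ and $\lambda>\lambda_c(\Delta)$. Constants may depend on these two parameters.
Let $C(x,y)$ be a circuit of size $S$, where $x\in\{\pm1\}^M$ and the witness $y$ has at most $M$
bits. We assume throughout that $S$ is large. Define
\[
\Rcal(C)=\{x:\ C(x,y)\text{ accepts for some }y\}.
\]
A \emph{random circuit} is a probability distribution over circuits of size $S^{O(1)}$. The
distribution may depend on $S$, but not on $C$, which is part of the input. Repeated calls use
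independent draws.

\begin{proposition}[Testing instances from circuits]\label{prop:reduction}
To each such $C$ one can associate graphs $G_0,\dots,G_J$ with $J<S^2$, where $G_j$ has maximum
degree at most $\Delta$ and has $n_j\in[S,S\log^{O(1)}S]$ vertices. Let $P_j$ denote $D_\lambda$ on
$G_j$. For $r\in\{\pm1\}^M$ there are a hard-core distribution $Q_{j,r}$ on $G_j$ and distributions
$\widetilde P_j,\widetilde Q_{j,r}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Given $C$, $j$, $r$ and $k\le S^2$, a random circuit outputs $G_j$ and $k$ independent sets
whose joint law is within $S^{-10}$ of $\widetilde Q_{j,r}^{\otimes k}$.
\item If $\Rcal(C)=\varnothing$, then $\TV(P_j,\widetilde P_j)\le S^{-10}$ for every $j$.
\item If $\Rcal(C)=\{r\}$, then some $j$ satisfies $\TV(Q_{j,r},\widetilde Q_{j,r})\le S^{-10}$ and
$\TV(Q_{j,r},P_j)\ge1-1/n_j$.
\item For every $j$,
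\begin{align*}
\chi^2\bigl(\E_r\widetilde Q_{j,r}^{\otimes k}\,\big\|\,\widetilde P_j^{\otimes k}\bigr)&\le1
&&\text{for uniform $r$ and }k\le M^{3/2}/\log^4S,\\
\chi^2\bigl(\widetilde Q_{j,r}^{\otimes k}\,\big\|\,\widetilde P_j^{\otimes k}\bigr)&\le1
&&\text{for each fixed $r$ and }k\le S/\log^3S .
\end{align*}
\end{enumerate}
\end{proposition}

The next five subsections prove this proposition.

\subsection{A Hamiltonian with a default state}

We first encode $C$ by a quadratic function. It vanishes at the all-zero state, and all its other
states of low energy display an approximate element of $\Rcal(C)$. The degree reduction by
expanders is that of~\cite{PY91}. For $\sigma\in\{0,1\}^N$, write $|\sigma|$ for the number of
ones.

\begin{lemma}\label{lem:hamiltonian}
There is a constant $c>0$ such that the following can be computed from $C$ in polynomial time:
\begin{itemize}
\item a multilinear quadratic polynomial $H\ge0$ on $\{0,1\}^N$, where
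$S\le N\le S\log^{O(1)}S$, with $H(0)=0$, with bounded integer coefficients, and with each variable
in $O(1)$ monomials;
\item disjoint sets $O_{i,a}\subseteq[N]$, for $i\in[M]$ and $a\in\{\pm1\}$, of a common size $m$
with $Mm\ge S$.
\end{itemize}
Call $\sigma$ \emph{active} if $H(\sigma)<c|\sigma|$, and put
$\out_x(\sigma)=\sum_{i,a}\sum_{g\in O_{i,a}}a\,x_i\,\sigma_g$. Then:
\begin{enumerate}[label=(\roman*)]
\item if $\Rcal(C)\ne\varnothing$, some active $\sigma^*$ has $H(\sigma^*)=0$;
\item every active $\sigma$ satisfies $|\sigma|\ge cN$, and $\out_x(\sigma)\ge Mm/2$ for some
$x\in\Rcal(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:pcp}. By repeating all constraints equally often, we may assume that
their number $K$ is at least $S$. Put $m=\lceil K/M\rceil$, so that $K\le Mm\le2K$.

For each constraint, create one \emph{site} for each of its two variables, and join the two sites
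by a constraint edge. For each input $x_i$, create $m$ further \emph{output sites}. The number of
sites is $N_0=2K+Mm\le4K$. The sites of a single variable form its \emph{cloud}. Place an expander
on each cloud, and a global expander on the set of all sites.

Introduce a bit $\sigma_{o,a}$ for every site $o$ and every symbol $a$ of its variable. The number
of bits satisfies $N_0\le N\le\Sigma N_0$. Let $O_{i,a}$ consist of the pairs $(o,a)$ in which $o$
is an output site of $x_i$. Define
\begin{align*}
H(\sigma)={}&\sum_o\sum_{a\ne a'}\sigma_{o,a}\sigma_{o,a'}
+\sum_{\text{constraint edges }oo'}\ \sum_{(a,a')\text{ forbidden}}\sigma_{o,a}\sigma_{o',a'}\\
&+\sum_{\text{cloud edges }oo'}\ \sum_{a\ne a'}\sigma_{o,a}\sigma_{o',a'}
+\sum_{\text{global edges }oo'}\Bigl(\sum_a\sigma_{o,a}-\sum_a\sigma_{o',a}\Bigr)^2 .
\end{align*}
After reducing with $\sigma_g^2=\sigma_g$, this has the required form. Given a satisfying
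assignment, set at each site the one bit that names the value of its variable. The resulting state
is nonzero and has $H=0$, which proves (i).

For (ii), let $\sigma$ be active and put $h=H(\sigma)$. Call a site \emph{empty} if all its bits
are zero, and \emph{clean} if exactly one bit is one. If at most half of the sites were nonempty,
the global expander would make $h$ at least their number, which is at least $|\sigma|/\Sigma$. This
is impossible for $c\le1/(2\Sigma)$. Hence more than half of the sites are nonempty, and
$|\sigma|>N_0/2\ge cN$. The global expander now shows that at most $h$ sites are empty. By the
first sum, at most $2h$ sites are not clean.

Label each clean site by its symbol, and the other sites arbitrarily. At most $(1+2d)h$ cloud edges
join different labels. Let $\alpha$ assign to each variable a most frequent label in its cloud.
Every other label occupies at most half of the cloud, so by expansion at most $2(1+2d)h$ sites have
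a label different from the value given by $\alpha$. Thus all but $(4d+4)h$ sites are clean and
agree with $\alpha$. By the second sum, $\alpha$ violates at most $(4d+5)h$ constraints.

Since $h<cN\le4c\Sigma K$, a small enough $c$ ensures $(4d+5)h<\min\{\zeta,1/10\}K$. The circuit
has at most $2M$ inputs. By Proposition~\ref{prop:pcp}, some $x\in\Rcal(C)$ therefore differs from
$\alpha$ in at most $M/10$ coordinates. So all but $Mm/10+K/10\le Mm/5$ output sites are clean and
carry the corresponding symbol of $x$. Each of these contributes $1$ to $\out_x(\sigma)$, and every
other output site contributes at least $-1$. Hence $\out_x(\sigma)\ge3Mm/5$.
\end{proof}

\subsection{The graphs and the perturbation}

Set
\[
\beta=\log\frac{(1-q^+q^-)^2}{(1-(q^+)^2)(1-(q^-)^2)}>0,
\qquad
\kappa=\log\frac{1+\lambda(1-q^-)}{1+\lambda(1-q^+)}>0,
\]
and
\[
L=\Bigl\lceil\frac{21\log S}{c\beta}\Bigr\rceil,\qquad
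h_*=\bigl\lceil\sqrt{\log S}\,\bigr\rceil,\qquad
\delta=\log^{-3}S .
\]
Let $F$ be the gadget of Proposition~\ref{prop:gadget} with error $\delta$ and with $t$ a large
constant multiple of $L$. It has $\log^{O(1)}S$ vertices. Take a copy $F_g$ for each $g\in[N]$,
with terminal sets $T_g^0,T_g^1$. An independent set determines a \emph{phase vector}
$\sigma\in\{0,1\}^N$. For a terminal $u$ of $F_g$, put $q_u(\sigma)=q^+$ if
$u\in T_g^{\sigma_g}$, and $q_u(\sigma)=q^-$ otherwise.

We will add at most one edge at each terminal, so all degrees remain at most $\Delta$. Each
terminal then belongs to exactly one \emph{link}, of one of three kinds: an edge between terminals
$u,u'$ of different copies; an edge from $u$ to a new leaf; or a \emph{free} terminal $u$ with no
added edge.

The \emph{state} $z_l$ of a link $l$ is the occupation pattern of its one or two vertices, which
must be an independent set. Give a state the weight obtained by multiplying $q_u(\sigma)$ for each
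occupied terminal, $1-q_u(\sigma)$ for each unoccupied terminal, and $\lambda$ for an occupied leaf.
For the three kinds of link, the total weight $Z_l(\sigma)$ is respectively
\[
1-q_u(\sigma)q_{u'}(\sigma),\qquad 1+\lambda(1-q_u(\sigma)),\qquad 1 .
\]
Let $\pi_l^\sigma$ be the normalized weight. Let $\omega_y$ be the probability of phase $y$ in $F$.
Summing over the interiors of the copies shows that, under $D_\lambda$, the phase vector and the
link states have the exact joint law
\begin{equation}\label{eq:joint}
\Pbb(\sigma,z)\propto\prod_g\omega_{\sigma_g}\cdot\prod_lZ_l(\sigma)\cdot
\prod_l\pi_l^\sigma(z_l)\cdot\prod_g\psi_{\sigma_g}(\tau_g),
\end{equation}
where $\tau_g$ is the pattern that $z$ induces on the terminals of $F_g$. Given $(\sigma,z)$, the
copies are independent. The copy $F_g$ is distributed as $D_\lambda$ on $F$ conditioned on phase
$\sigma_g$ and pattern $\tau_g$.

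An edge from $T_g^1$ to $T_{g'}^1$ has $\log Z_l=-\beta\sigma_g\sigma_{g'}$ plus an affine function
of $\sigma_g,\sigma_{g'}$. An edge from $T_g^1$ to $T_{g'}^0$ gives $+\beta\sigma_g\sigma_{g'}$
plus an affine function. A leaf at $T_g^0$ gives $\kappa\sigma_g$ plus a constant, and a leaf at
$T_g^1$ gives $-\kappa\sigma_g$ plus a constant.

For each monomial $b_{gg'}\sigma_g\sigma_{g'}$ of $H$, add $L|b_{gg'}|$ edges between $F_g$ and
$F_{g'}$, of the first type if $b_{gg'}>0$ and of the second type otherwise. Then attach $O(L)$
leaves to each copy to adjust the linear terms, so that
\begin{equation}\label{eq:ideal}
\sum_l\log Z_l(\sigma)=\text{const}-\beta LH(\sigma)+\sum_g\epsilon_g\sigma_g,
\qquad|\epsilon_g|\le\kappa .
\end{equation}

\paragraph{Tuning.}
Let $h^{(0)},\dots,h^{(J)}$ be a fixed path in $\mathbb Z^N$ from $-h_*\one$ to $h_*\one$ that
increases one coordinate by one at each step. Then $J=2h_*N<S^2$. To obtain $G_j$, attach
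$|h_g^{(j)}|$ further leaves to each $F_g$, at $T_g^0$ if $h_g^{(j)}>0$ and at $T_g^1$ otherwise.
This adds $\kappa\ip{h^{(j)}}{\sigma}$ to~\eqref{eq:ideal}. Using the terminals in a fixed order,
we ensure that consecutive graphs differ by one leaf. The bounds on $n_j$ follow.

\paragraph{Perturbation.}
For each $g\in\bigcup_{i,a}O_{i,a}$, reserve a terminal $u_g\in T_g^1$ that is free in every
$G_j$. Let $R$ be the set of these $2Mm$ terminals. Put
\[
\Gamma=\frac{30\log S}{q^+-q^-},\qquad\gamma=\frac{\Gamma}{Mm}\le\frac\Gamma S,
\qquad\theta^r_{u_g}=-\gamma\,a\,r_i\quad(g\in O_{i,a}).
\]
Let $Q_{j,r}$ have fugacity $\lambda e^{\theta^r_u}$ at $u\in R$, and fugacity $\lambda$ elsewhere.
Finally, let $\widetilde P_j$ and $\widetilde Q_{j,r}$ be $P_j$ and $Q_{j,r}$ conditioned on the
phase vector $\sigma=0$.

\subsection{Weak dependence given the phases}

For $\theta\in\R^R$, let $\mu_{\sigma,\theta}$ be the law of $z$ given $\sigma$ under $P_j$,
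reweighted by $e^{\ip{\theta}{X}}$.

\begin{lemma}\label{lem:weak}
The following hold for every $j$, $\sigma$ and $\theta\in\R^R$.
\begin{enumerate}[label=(\roman*)]
\item For $u\in R$, we have $|\E_{\mu_{\sigma,\theta}}X_u-q_u(\sigma)|\le5\delta+|\theta_u|$.
\item Glauber dynamics on the $\ell$ links samples from $\mu_{\sigma,\theta}$ with error $\eta$ in
$O(\ell\log(\ell/\eta))$ steps.
\item The covariance matrix of $(X_u)_{u\in R}$ under $\mu_{\sigma,\theta}$ has operator norm at
most $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Absorb the reweighting into the factors $\pi_l^\sigma$ of the free terminals, and call the
normalized factors $\pi_l'$. By~\eqref{eq:joint},
$\mu_{\sigma,\theta}\propto\prod_l\pi_l'\prod_g\psi_{\sigma_g}$. Each link appears in at most two
of the factors $\psi$. So its conditional law, given the other links, has density in
$[1-5\delta,1+5\delta]$ with respect to $\pi_l'$. Reweighting a Bernoulli variable by
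$e^{\theta_uX_u}$ changes its mean by at most $|\theta_u|$, and (i) follows.

The conditional law of a link depends on at most $4t$ other links, and any two versions of it are
within $10\delta$ in total variation. Since $40t\delta\le1/2$, two configurations that differ at
one link can be coupled so that their expected Hamming distance after one step is at most
$1-1/(2\ell)$. Path coupling gives (ii), and also shows that the spectral gap is at least
$1/(2\ell)$~\cite[Theorems~13.1 and~14.6]{LP17}. The gap bound says that
$\Var(f)\le2\sum_l\E\Var_l(f)$, where $\Var_l$ is the conditional variance in link $l$. For
$f=\ip{y}{X}$ with $y\in\R^R$, the right side is at most $\norm{y}_2^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}(a)]
Hard-wire the gadget $F$ and the constants of the construction. Also hard-wire the values
$\psi_0(\tau)$, to inverse-polynomial precision, for all $4^t=S^{O(1)}$ terminal patterns $\tau$.
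This lets the circuit build $G_j$ and sample from $\mu_{0,\theta^r}$ by
Lemma~\ref{lem:weak}(ii), with error at most $S^{-12}$ per sample.

For each $\tau$, the random circuit also contains $S^4\ge kN$ independent samples from $D_\lambda$
on $F$, conditioned on phase $0$ and pattern $\tau$. After sampling $z$, it fills each copy $F_g$
with an unused entry from the list for $\tau_g$. Only terminals have perturbed fugacities, so this
is the correct conditional law under $\widetilde Q_{j,r}$. None of the hard-wired data depends on
$C$ or $r$.
\end{proof}

\subsection{The weights of the phases}

Write $P_j(\sigma)$ and $Q_{j,r}(\sigma)$ for the probabilities of a phase vector.

\begin{lemma}\label{lem:weights}
For all $j$, $r$ and $\sigma$,
\begin{gather}
\Bigl|\log\frac{P_j(\sigma)}{P_j(0)}+\beta LH(\sigma)-\kappa\ip{h^{(j)}}{\sigma}\Bigr|
\le\frac{\kappa h_*}2|\sigma|,\label{eq:Pweight}\\
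\Bigl|\log\frac{Q_{j,r}(\sigma)}{Q_{j,r}(0)}-\log\frac{P_j(\sigma)}{P_j(0)}
+\gamma(q^+-q^-)\,\out_r(\sigma)\Bigr|\le1 .\label{eq:Qweight}
\end{gather}
\end{lemma}

\begin{proof}
Summing~\eqref{eq:joint} over $z$ replaces its last two factors by
$\Psi(\sigma)=\E\prod_g\psi_{\sigma_g}(\tau_g)$, where $z\sim\bigotimes_l\pi_l^\sigma$. Fix $g$.
Only the links that meet $F_g$ have laws depending on $\sigma_g$, and these links meet $O(1)$
copies in all. Dropping the factors $\psi$ of those copies and of $F_g$ changes $\log\Psi$ by
$O(\delta)$, and leaves an expectation that does not depend on $\sigma_g$. Hence flipping
$\sigma_g$ changes $\log\Psi$ by $O(\delta)$.

Also, $|\log(\omega_1/\omega_0)|=O(\log\log S)$ by Proposition~\ref{prop:gadget}. Together
with~\eqref{eq:ideal}, this bounds the left side of~\eqref{eq:Pweight} by
$O(\log\log S)|\sigma|$, which suffices for large $S$.

Next, $Q_{j,r}(\sigma)\propto P_j(\sigma)\,\E_{P_j}[e^{\ip{\theta^r}{X}}\mid\sigma]$, and
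\[
\log\E_{P_j}\bigl[e^{\ip{\theta^r}{X}}\bigm|\sigma\bigr]
=\int_0^1\E_{\mu_{\sigma,s\theta^r}}\ip{\theta^r}{X}\,ds .
\]
By Lemma~\ref{lem:weak}(i), this differs from $\sum_{u\in R}\theta_u^rq_u(\sigma)$ by at most
$\norm{\theta^r}_1(5\delta+\gamma)=2\Gamma(5\delta+\gamma)\le1/2$. Since
$q_{u_g}(\sigma)=q^-+(q^+-q^-)\sigma_g$ and $\sum_u\theta^r_u=0$, that sum equals
$-\gamma(q^+-q^-)\out_r(\sigma)$. This proves~\eqref{eq:Qweight}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}(b) and (c)]
Suppose $\sigma$ is nonzero and not active. Then $\beta LH(\sigma)\ge21|\sigma|\log S$. Since
$|\out_r(\sigma)|\le|\sigma|$ and $h_*=o(\log S)$, Lemma~\ref{lem:weights} shows that both
$P_j(\sigma)/P_j(0)$ and $Q_{j,r}(\sigma)/Q_{j,r}(0)$ are at most $S^{-19|\sigma|}$. At most
$N^s\le S^{2s}$ vectors have $s$ ones. Therefore
\begin{equation}\label{eq:inactive}
\text{the nonzero inactive vectors have total probability at most }S^{-16}
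\end{equation}
under both $P_j$ and $Q_{j,r}$. If $\Rcal(C)=\varnothing$, no vector is active, and (b) follows.

Now suppose $\Rcal(C)=\{r\}$, and let $\rho_j=P_j(\sigma\text{ is active})/P_j(0)$. Apply
\eqref{eq:Pweight} to all active vectors for $j=0$, and to $\sigma^*$ for $j=J$. By
Lemma~\ref{lem:hamiltonian},
\[
\rho_0\le2^Ne^{-\kappa h_*cN/2}\le1,\qquad\rho_J\ge e^{\kappa h_*cN/2}\ge S^2 .
\]
Attaching a leaf multiplies the unnormalized weight of every phase vector by a factor in
$[1,1+\lambda]$. Consecutive graphs differ by one leaf, so $\rho_{j+1}\le(1+\lambda)\rho_j$. Hence
some $j$ satisfies $S^2\le\rho_j\le(1+\lambda)S^2$, and in particular $P_j(0)\le S^{-2}$.

Every active $\sigma$ has $\gamma(q^+-q^-)\out_r(\sigma)\ge15\log S$. By~\eqref{eq:Qweight},
\[
Q_{j,r}(\sigma\text{ is active})\le e\,\rho_jS^{-15}=O(S^{-13}).
\]
With~\eqref{eq:inactive}, this gives $Q_{j,r}(0)\ge1-S^{-12}$. It follows that
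$\TV(Q_{j,r},\widetilde Q_{j,r})\le S^{-12}$ and
$\TV(Q_{j,r},P_j)\ge1-S^{-12}-S^{-2}\ge1-1/n_j$.
\end{proof}

\subsection{The second moment in the default phase}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}(d)]
Take expectations under $\widetilde P_j$, and restrict $X$ to the coordinates in $R$. Define
\[
\mathcal K(\theta)=\log\E\,e^{\ip{\theta}{X-\E X}},\qquad\mathcal C=\Cov(X).
\]
The Hessian of $\mathcal K$ at $\theta$ is the covariance matrix under $\mu_{0,\theta}$. So
Lemma~\ref{lem:weak}(iii) gives $0\le\mathcal K(\theta)\le\norm{\theta}_2^2/4$ for every $\theta$.

For a unit vector $y$, the variable $f=\ip{y}{X-\E X}$ therefore satisfies
$\E|f|^3e^{|f|}\le6\,\E e^{2|f|}\le12e$. Taylor's theorem now yields
\begin{equation}\label{eq:cumulant}
\mathcal K(\theta)=\tfrac12\theta^\top\mathcal C\theta+O(\norm{\theta}_2^3)
\qquad(\norm{\theta}_2\le1).
\end{equation}
The density $L_r$ of $\widetilde Q_{j,r}$ with respect to $\widetilde P_j$ satisfies
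\[
\log\E[L_rL_{r'}]=\mathcal K(\theta^r+\theta^{r'})-\mathcal K(\theta^r)-\mathcal K(\theta^{r'}),
\qquad
\norm{\theta^r}_2^2=\frac{2\Gamma^2}{Mm}\le\frac{2\Gamma^2}S .
\]
For fixed $r$, this gives $(\E L_r^2)^k\le\exp(2k\Gamma^2/S)\le2$ when $k\le S/\log^3S$. That is
the second bound in (d).

For the first bound, write $\theta^r=\gamma Wr$, where the columns of $W$ are orthogonal and have
squared norm $2m$. The $M\times M$ matrix $B=\gamma^2W^\top\mathcal CW$ has
$\norm{B}_{\mathrm{op}}\le\gamma^2m\le\Gamma^2/M^2$. By~\eqref{eq:cumulant},
\[
\log\E[L_rL_{r'}]=r^\top Br'+O(\Gamma^3S^{-3/2}).
\]
For each $r$, averaging over uniform $r'$ gives
$\E_{r'}e^{k\,r^\top Br'}\le e^{k^2\norm{Br}_2^2/2}\le e^{k^2\Gamma^4/(2M^3)}$. Hence,
by~\eqref{eq:mixture} and $M\le S$,
\[
1+\chi^2\bigl(\E_r\widetilde Q_{j,r}^{\otimes k}\,\big\|\,\widetilde P_j^{\otimes k}\bigr)
\le\exp\Bigl(\frac{k^2\Gamma^4}{2M^3}+O\Bigl(\frac{k\Gamma^3}{M^{3/2}}\Bigr)\Bigr).
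\]
The exponent is $O(1/\log S)$ when $k\le M^{3/2}/\log^4S$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose the tester uses $O(n^\alpha)$ samples, where $0<\alpha<3/2$. Taking the majority of
$O(\log S)$ runs reduces its error on each $G_j$ to $S^{-10}$, using $k=S^{\alpha+o(1)}\le S^{3/2}$
samples.

Define a random circuit $\mathcal A(C,r)$ as follows. For each $j$, it uses
Proposition~\ref{prop:reduction}(a) to simulate $k$ samples from $\widetilde Q_{j,r}$, and runs the
amplified tester on $G_j$ with these samples. It outputs $1$ if some run rejects. We record two
facts.

\begin{itemize}
\item If $\Rcal(C)=\{r\}$, then $\mathcal A(C,r)=1$ with probability at least
$1-(k+2)S^{-10}$. This follows from part (c) of the proposition.
\item If $\Rcal(C)=\varnothing$ and either case of part (d) applies to $r$ and $k$, then
$\mathcal A(C,r)=1$ with probability $o(1)$. Indeed, by part (b), the amplified tester rejects
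$\widetilde P_j^{\otimes k}$ with probability at most $(k+1)S^{-10}\le S^{-8}$. By~\eqref{eq:cs},
it rejects the simulated samples with probability at most $\sqrt2\,S^{-4}+S^{-10}$. There are at
most $S^2$ values of $j$.
\end{itemize}

\noindent\emph{Part (ii).}
Let $\alpha<1$. Given a formula $\varphi$ on $M$ variables, let $C(x,y)$ accept exactly when
$x=\one$ and $y$ satisfies $\varphi$. Then $\Rcal(C)$ is $\{\one\}$ if $\varphi$ is satisfiable,
and is empty otherwise. Since $k\le S/\log^3S$, the random circuit $\mathcal A(C,\one)$ decides
satisfiability with error $o(1)$. Amplifying and fixing the randomness gives
$\mathsf{NP}\subseteq\mathsf{P}/\mathrm{poly}$.

\medskip\noindent\emph{Part (i).}
Suppose one-way functions exist. Let $b\ge3$ be a constant to be chosen, and put $M=\ell^b$.
Proposition~\ref{prop:prg} gives generators $\mathsf G:\{0,1\}^\ell\to\{\pm1\}^M$ and, by
truncation, $\mathsf g:\{0,1\}^\ell\to\{0,1\}^{3\ell}$. We use Naor's commitment
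scheme~\cite{Naor91}. For strings $\varrho,v_1,\dots,v_\ell\in\{0,1\}^{3\ell}$, let
$C_{\varrho,v}$ accept $x$ with witness $u,s_1,\dots,s_\ell\in\{0,1\}^\ell$ exactly when
\begin{equation}\label{eq:commit}
x=\mathsf G(u)\qquad\text{and}\qquad v_i=\mathsf g(s_i)\oplus u_i\varrho\quad(1\le i\le\ell).
\end{equation}
The witness has $\ell+\ell^2\le M$ bits. After padding, the circuit has size $S=\ell^{b+c_1}$ for
large $\ell$, where $c_1$ does not depend on $b$. Choose $b$ so that $\alpha(b+c_1)<3b/2$. Then
$k\le M^{3/2}/\log^4S$ for large $\ell$.

Consider two distributions of $(\varrho,v,r)$. In the first, $\varrho,u,s_1,\dots,s_\ell$ are
uniform, $v$ is given by~\eqref{eq:commit}, and $r=\mathsf G(u)$. In the second, $\varrho$, $v$ and
$r$ are independent and uniform. These distributions are computationally indistinguishable. To see
this, replace the strings $\mathsf g(s_i)$ one at a time by uniform strings. This makes $v$ uniform
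and independent of $(\varrho,u)$. Then replace $\mathsf G(u)$ by a uniform string.

Under the first distribution, except with probability $2^{-\ell}$, the string $\varrho$ is not of
the form $\mathsf g(s)\oplus\mathsf g(s')$. In that case $v$ determines $u$, so
$\Rcal(C_{\varrho,v})=\{r\}$. Under the second distribution, except with probability
$2^{1-2\ell}$, the equation for $v_1$ has no solution. In that case
$\Rcal(C_{\varrho,v})=\varnothing$, and $r$ is still uniform.

Thus $\mathcal A(C_{\varrho,v},r)$ outputs $1$ with probability $1-o(1)$ under the first
distribution and $o(1)$ under the second. Fixing its randomness by averaging gives a
polynomial-size distinguisher, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Lambda=\max\{\lambda,1/\lambda\}$. A tester with unlimited time can sample from $D_\lambda$
and apply Theorem~\ref{thm:closeness}. Together with Proposition~\ref{prop:stat}, this proves (i).
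For (ii), draw the $k$ reference samples using Proposition~\ref{prop:sampler}, with error
$1/(10k)$ each. The total error probability is at most $1/5+1/10<1/3$. Part (iii) follows from
Theorems~\ref{thm:efficient} and~\ref{thm:lower}(i), since $\varepsilon\le1-1/n$ for large $n$.
\end{proof}

\appendix
\section{The Statistical Lower Bound}\label{sec:stat}

On the graph with no edges, the hard-core model is a product distribution. The lower bound in
Theorem~\ref{thm:main}(i) is then the known bound for product
distributions~\cite{CDKS20,DP17}. We include a proof for an arbitrary fixed $\lambda$.

\begin{proposition}\label{prop:stat}
Let $p=\lambda/(1+\lambda)$, $v=p(1-p)$ and $0<\varepsilon\le v^2/24$. Testing identity to
$D_\lambda$ on the edgeless graph with $n$ vertices requires
$\Omega_\lambda(\sqrt n/\varepsilon^2)$ samples.
\end{proposition}

\begin{proof}
Put $\gamma=12\varepsilon/(v\sqrt n)$, so that $\sqrt n\,\gamma\le v/2$. For $r\in\{\pm1\}^n$, let
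$Q_r=\bigotimes_i\Ber(p+\gamma r_i)$, and let $L_r$ be its density with respect to $D_\lambda$.
With expectations under $D_\lambda$, we have $\E[L_rL_{r'}]=\prod_i(1+\gamma^2r_ir_i'/v)$.

The variable $f=\sum_ir_i(X_i-p)$ satisfies $\E[(L_r-1)f]=n\gamma$ and $\E|f|^3\le3n^{3/2}$. Also
$\E(L_r-1)^2\le2n\gamma^2/v$. H\"older's inequality gives
\[
(n\gamma)^3\le\E|L_r-1|\cdot\E(L_r-1)^2\cdot\E|f|^3 .
\]
Hence $\TV(Q_r,D_\lambda)\ge v\sqrt n\,\gamma/12=\varepsilon$ for every $r$.

For uniform $r$, equation~\eqref{eq:mixture} gives
\[
1+\chi^2\bigl(\E_rQ_r^{\otimes k}\,\big\|\,D_\lambda^{\otimes k}\bigr)
\le\cosh(k\gamma^2/v)^n\le\exp\bigl(nk^2\gamma^4/(2v^2)\bigr).
\]
If $k$ is at most a small constant times $\sqrt n/\varepsilon^2$, the divergence is less than
$1/9$. The total variation distance between the mixture and $D_\lambda^{\otimes k}$ is then less
than $1/3$, so no tester succeeds with probability $2/3$ under both hypotheses.
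\end{proof}

\end{document}
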